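\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Berman's reverse H\"older inequality]{A short proof of Berman's reverse H\"older inequality on the space of K\"ahler metrics of a Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Fano manifold, Berman bounded Darvas' distance $d_p$ by $d_1$ in terms of a twisted Ricci potential. We derive this inequality, with explicit constants, from one application of the weighted Poincar\'e inequality to the logarithm of the K\"ahler potential. The same constants are obtained on Fano varieties with log terminal singularities. A sharper form of Berman's effective openness theorem also follows.
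\end{abstract}

\maketitle

\section{Introduction}

\subsection{The reverse H\"older inequality}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V=\int_X\omega^n$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, set
\[
\cH:=\{u\in C^\infty(X):\ \omega_u:=\omega+dd^cu>0\},\qquad \MA(u):=\omega_u^n/V.
\]
For $p\in[1,\infty[$, Darvas' distance $d_p(u_0,u_1)$ is the infimum of $\int_0^1\|\dot u_t\|_{L^p(\MA(u_t))}\,dt$ over all smooth paths in $\cH$ from $u_0$ to $u_1$ \cite{da}. Clearly $d_1\le d_p$, and for $p>1$ there is no general bound in the opposite direction. Berman \cite{be} discovered that such a bound does hold when $X$ is Fano and $\omega\in c_1(X)$, with constants governed by the \emph{twisted Ricci potential} $\rho_{u,\gamma}$. This is the function determined by
\begin{equation}\label{eq:rho}
dd^c\rho_{u,\gamma}=\Ric\omega_u-\gamma\omega_u-(1-\gamma)\omega,\qquad\int_Xe^{\rho_{u,\gamma}}\MA(u)=1.
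\end{equation}
We give a short proof of his theorem, in the following explicit form.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold of dimension $n$ and $\omega$ a K\"ahler form in $c_1(X)$. Let $p\in[1,\infty[$, $\gamma\in[0,1[$ and $u\in\cH$, and put $R:=\|\rho_{u,\gamma}\|_{L^\infty}$. Then
\begin{equation}\label{eq:general}
d_p(u,0)\le 2pc_n\,e^{(1+1/p)R}\,d_1(u,0)+\Big(\frac{p^2}{1-\gamma}+2pC_\omega\Big)e^{R/p},
\end{equation}
where $c_n$ depends only on $n$ and $C_\omega$ only on $(X,\omega)$. If $\sup_Xu\le0$, then
\begin{equation}\label{eq:negative}
d_p(u,0)\le p(n+1)\,e^{(1+1/p)R}\,d_1(u,0)+\frac{p^2}{1-\gamma}\,e^{R/p}.
\end{equation}
\end{thm}

In particular, for $\gamma\in\,]0,1[$,
\[
d_p(u,0)\le A_pe^{2R}\,d_1(u,0)+B_p\big(\gamma^{-1}+(1-\gamma)^{-1}\big)e^{R},
\]
with $(A_p,B_p)=(2pc_n,\ p^2+2pC_\omega)$ in general and $(A_p,B_p)=(p(n+1),\ p^2)$ when $\sup_Xu\le0$. This is the full statement of \cite[Thm 1.1]{be}. The term $\gamma^{-1}$ turns out to be unnecessary.

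\subsection{Proof of Theorem \ref{thm:main} via a variance estimate}

Let $dV$ be a volume form with $\Ric dV:=-dd^c\log dV=\omega$, and consider the probability measure
\[
\mu_{\gamma u}:=e^{-\gamma u}dV\Big/\int_Xe^{-\gamma u}dV.
\]
It does not change when a constant is added to $u$. As in \cite{be}, the theorem is reduced to a comparison of the moments of $u$ with respect to this measure.

\begin{thm}\label{thm:moment}
Let $p\in[1,\infty[$ and $\gamma\in[0,1[$. If $u\in\cH$ and $u\le-p/(1-\gamma)$, then
\[
\|u\|_{L^p(\mu_{\gamma u})}\le p\,\|u\|_{L^1(\mu_{\gamma u})}.
\]
\end{thm}

The reason is that multiplying $\mu_{\gamma u}$ by $|u|^s$, where $0<s\le p$, gives a volume form whose Ricci form dominates $s\,d\log|u|\wedge d^c\log|u|$. By the Poincar\'e inequality, $\log|u|$ then has variance at most $1/s$. This says exactly that $\log\int_X|u|^s\mu_{\gamma u}-s\log s$ is concave in $s$, and it remains to compare its values at $0$, $1$ and $p$.

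The Poincar\'e inequality is proved below, so the proof of \eqref{eq:negative} uses only integration by parts and linear elliptic theory. For \eqref{eq:general} we also quote the standard estimates \eqref{eq:standard}, which hold on every compact K\"ahler manifold.

\subsection{Relations to earlier work}

The only earlier proof of which we are aware is the one in \cite{be}. It lifts $u$ to the total space of $K_X$, and combines the theorems of Pr\'ekopa and Berndtsson to write $\int_Xe^{-\gamma u}dV$ as a Gamma factor times the Laplace transform of a log-concave measure on $\R$. It then estimates the first moment of the tilted measure, applies the Kahane--Khinchin inequality, and returns to $X$ by an induction on $p$ through cumulants. None of these steps is needed here. We keep from \cite{be} the reduction to the moments of $\mu_{\gamma u}$, and the idea of composing $u$ with a convex function whose slope lies in $[0,1]$.

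The remaining ideas also have precedents. For a positive random variable $\eta$ with log-concave law, Bobkov \cite{bo} showed that $\mathbb{E}(\eta/s)^s$ is log-concave in $s$; see \cite[Sections 3--4]{bm}, where the corresponding bound on the variance of the logarithm also appears. We prove the analogous statement directly for $\eta=|u|$, whose law need not be log-concave. Obtaining concavity from a variance inequality goes back to Brascamp and Lieb \cite{bl}, and to Berndtsson in the complex setting (see \cite{bn}). Using a weight such as $-\log(-u)$, whose complex Hessian controls its own gradient, is the device of Donnelly and Fefferman \cite{df}.

\subsection{Singular varieties and effective openness}

Sections \ref{sec:prelim}--\ref{sec:main} contain the complete proof of Theorem \ref{thm:main}. In Section \ref{sec:singular} we extend it to non-smooth potentials and to log terminal Fano varieties, as is done in \cite[Sections 5--6]{be}. There, Berndtsson's convexity theorem takes the place of the Poincar\'e inequality. In contrast to \cite{be}, unbounded potentials are handled without the solution of the openness conjecture. Section \ref{sec:open} deduces effective openness from the case $p=2$.

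\section{Preliminaries}\label{sec:prelim}

\subsection{The distances $d_p$}

The following bounds are due to Darvas \cite{da} (compare \cite[Lemma 2.1]{be}). We include direct proofs.

\begin{lem}\label{lem:dp}
If $u\in\cH$ and $u\le0$, then
\[
d_p(u,0)\le\|u\|_{L^p(\MA(u))},\qquad\int_X|u|\MA(u)\le(n+1)\,d_1(u,0).
\]
\end{lem}

\begin{proof}
Along the path $tu$, $0\le t\le1$, Stokes' theorem gives
\[
\frac{d}{dt}\int_X(-u)^p\omega_{tu}^n=np\int_X(-u)^{p-1}du\wedge d^cu\wedge\omega_{tu}^{n-1}\ge0.
\]
The speed of this path is therefore largest at $t=1$, which proves the first bound.

The Monge--Amp\`ere energy $E(u):=\frac{1}{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j}$ satisfies $\frac{d}{dt}E(u_t)=\int_X\dot u_t\MA(u_t)$ along every smooth path. Hence $|E(u)|\le d_1(u,0)$. All terms of the sum are non-positive, and keeping only $j=n$ gives the second bound.
\end{proof}

For arbitrary $u\in\cH$ we have
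\begin{equation}\label{eq:standard}
\int_X|u|\big(\MA(0)+\MA(u)\big)\le c_n\,d_1(u,0),\qquad\sup_Xu\le\int_Xu\MA(0)+C_\omega,
\end{equation}
with $c_n$ depending only on $n$ and $C_\omega\ge0$ only on $(X,\omega)$. The first inequality is \cite[Thm 3]{da}. The second is Green's formula combined with $\operatorname{tr}_\omega dd^cu\ge-n$.

\subsection{The Poincar\'e inequality}

Write $\Var_\nu f:=\int f^2\nu-(\int f\nu)^2$. The next lemma is a form of Futaki's weighted Poincar\'e inequality \cite[Section 2.4]{fu}, or of H\"ormander's $L^2$ estimate. We recall the usual Bochner argument.

\begin{lem}\label{lem:poincare}
Let $\nu$ be a smooth positive volume form of mass one on $X$ with $\Ric\nu>0$. If a real function $f\in C^\infty(X)$ satisfies $\Ric\nu\ge s\,df\wedge d^cf$ for some $s>0$, then $\Var_\nu f\le1/s$.
\end{lem}

\begin{proof}
We may assume that $\int f\nu=0$. Let $e^{-\phi}$ be the density of $\nu$ in local holomorphic coordinates, and use $g_{j\bar k}:=\phi_{j\bar k}$ as K\"ahler metric. The hypothesis means that $s|Wf|^2\le|W|^2$ for every $(1,0)$ vector field $W$. The divergence with respect to $\nu$, $\dv W=(\partial_j-\phi_j)W^j$, has $\nu$-integral zero.

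The operator $h\mapsto\dv(g^{j\bar l}h_{\bar l}\,\partial_j)=-\bar\partial^*\bar\partial h$ is elliptic and self-adjoint in $L^2(\nu)$, and its kernel consists of the constants. So there is a smooth complex function $h$ such that $W^j:=g^{j\bar l}h_{\bar l}$ solves $\dv W=f$. Differentiating this equation gives $f_{\bar k}=(\partial_j-\phi_j)\partial_{\bar k}W^j-g_{j\bar k}W^j$. Two integrations by parts now yield
\[
\int f^2\nu=-\int f_{\bar k}\overline{W^k}\,\nu=\int|W|^2\nu+\int\partial_{\bar k}W^j\,\overline{\partial_{\bar j}W^k}\,\nu\ \ge\int|W|^2\nu.
\]
For the last step, note that at the centre of normal coordinates $\partial_{\bar k}W^j=h_{\bar j\bar k}$ is symmetric in $j$ and $k$. By the first equality and Cauchy--Schwarz,
\[
\Big(\int f^2\nu\Big)^2\le\int|Wf|^2\nu\le\frac1s\int|W|^2\nu\le\frac1s\int f^2\nu.\qedhere
\]
\end{proof}

\section{Moment bounds}\label{sec:moment}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
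Put $w:=-u\ge p/(1-\gamma)$ and $\mu:=\mu_{\gamma u}$. For $0<s\le p$, let $\nu_s$ be the probability measure proportional to $w^s\mu$. Then
\begin{align*}
\Ric\nu_s&=\omega+\gamma\,dd^cu-s\,dd^c\log w\\
&=\Big(\gamma+\frac sw\Big)\omega_u+\Big(1-\gamma-\frac sw\Big)\omega+s\,d\log w\wedge d^c\log w.
\end{align*}
Since $0<s/w\le1-\gamma$, the first two terms form a convex combination of $\omega_u$ and $\omega$, which is positive. Lemma \ref{lem:poincare} therefore gives $\Var_{\nu_s}(\log w)\le1/s$. Hence the function
\begin{equation}\label{eq:F}
F(s):=\log\int_Xw^s\mu-s\log s
\end{equation}
satisfies $F''(s)=\Var_{\nu_s}(\log w)-1/s\le0$ on $]0,p]$. It is continuous on $[0,p]$ with $F(0)=0$, so concavity gives $F(p)/p\le F(1)$. That is,
\[
\log\|w\|_{L^p(\mu)}-\log p\le\log\|w\|_{L^1(\mu)}.\qedhere
\]
\end{proof}

\section{The reverse H\"older inequality}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
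By \eqref{eq:rho}, the probability measures $\mu:=\mu_{\gamma u}$ and $e^{\rho_{u,\gamma}}\MA(u)$ have the same Ricci form. They are thus equal, and
\[
e^{-R}\MA(u)\le\mu\le e^R\MA(u).
\]
Put $a:=\max\{\sup_Xu,0\}$ and $b:=p/(1-\gamma)$. The path $u-ta$ shows that $d_p(u,u-a)\le a$. Applying Lemma \ref{lem:dp} to $u-a$ and Theorem \ref{thm:moment} to $u-a-b$, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
d_p(u,0)&\le a+\|a-u\|_{L^p(\MA(u))}\\
&\le a+e^{R/p}\,\|a+b-u\|_{L^p(\mu)}\\
&\le a+p\,e^{R/p}\int_X(a+b-u)\,\mu\\
&\le a+p\,e^{R/p}\Big(a+b+e^R\int_X|u|\MA(u)\Big).
\end{aligned}
\end{equation}
If $u\le0$, then $a=0$, and the second bound in Lemma \ref{lem:dp} gives \eqref{eq:negative}. In general $a\le\int_X|u|\MA(0)+C_\omega$ by \eqref{eq:standard}, so that
\[
d_p(u,0)\le2p\,e^{(1+1/p)R}\int_X|u|\big(\MA(0)+\MA(u)\big)+(pb+2pC_\omega)\,e^{R/p}.
\]
The first inequality in \eqref{eq:standard} now gives \eqref{eq:general}.
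\end{proof}

\section{Extension to singular Fano varieties}\label{sec:singular}

Now let $X$ be a Fano variety with log terminal singularities, possibly smooth. Fix a locally bounded psh metric on $-K_X$, with local weights $\phi_0$, curvature current $\omega$ and associated finite measure $dV$ \cite{bbegz}. A function $u$ is $\omega$-psh, written $u\in\PSH(X,\omega)$, if the functions $\phi_0+u$ are psh. The measure $\MA(u)$ is taken in the non-pluripolar sense, and $\cE^p$ is the set of $u\in\PSH(X,\omega)$ for which $\MA(u)$ has mass one and $u\in L^p(\MA(u))$. We quote two standard inputs, both also used in \cite{be}.

\begin{itemize}
\item[(a)] \emph{Berndtsson's convexity theorem} (\cite{bn}; in the singular case \cite[Thm 11.1]{bbegz}, applied on a log resolution). Let $I$ be an open interval. If $(x,\tau)\mapsto v_{\operatorname{Re}\tau}(x)$ is bounded and $\omega$-psh on $X\times(I+i\R)$, then $s\mapsto-\log\int_Xe^{-v_s}dV$ is convex on $I$.

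\item[(b)] \emph{Metric facts} (\cite{da}; in the singular case \cite{dg}). The distance $d_p$ is defined on $\cE^p$, and $d_p(u_0,u_1)\le\|u_1-u_0\|_{L^p(\MA(u_0))}$ whenever $u_0\le u_1$. On $\cE^1$, the second bound of Lemma \ref{lem:dp} (for $u\le0$) and the bounds \eqref{eq:standard} remain valid.
\end{itemize}

In (b), if $\omega$ is not smooth, one writes $\omega=\omega'+dd^c\psi$ with $\omega'$ K\"ahler and $\psi$ bounded, and identifies $u$ with the $\omega'$-psh function $\psi+u$. The bound on $\sup_Xu$ then follows from the Chern--Levine--Nirenberg inequality.

\begin{thm}\label{thm:singular}
Let $p\in[1,\infty[$, $\gamma\in[0,1[$ and $u\in\PSH(X,\omega)$, and assume that $\int_Xe^{-\gamma u}dV<\infty$.
\begin{itemize}
\item[(i)] If $u\le-p/(1-\gamma)$, then $\|u\|_{L^p(\mu_{\gamma u})}\le p\,\|u\|_{L^1(\mu_{\gamma u})}$.
\item[(ii)] If $u\in\cE^1$ and $\mu_{\gamma u}=e^\rho\MA(u)$ with $|\rho|\le R$, then $u\in\cE^p$ and \eqref{eq:general} holds. If moreover $u\le0$, then \eqref{eq:negative} holds.
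\end{itemize}
\end{thm}

\begin{proof}
(i) Replacing $u$ by $\max\{u,-j\}$ and using monotone convergence, we may assume that $u$ is bounded. For $0<s<p$ put
\[
v_s:=\gamma u+s\log\frac{s}{-u}=\max_{0<\lambda\le1-\gamma}\big\{(\gamma+\lambda)u+s(1+\log\lambda)\big\};
\]
the maximum is attained at $\lambda=s/(-u)$. Thus $\phi_0+v_s=G(\phi_0,\phi_0+u,s)$, where
\[
G(y_0,y_1,s):=\max_{0<\lambda\le1-\gamma}\big\{(1-\gamma-\lambda)y_0+(\gamma+\lambda)y_1+s(1+\log\lambda)\big\}.
\]
The function $G$ is finite and convex on $\R^2\times\,]0,\infty[$, and non-decreasing in $y_0$ and $y_1$. Hence $v_{\operatorname{Re}\tau}$ is $\omega$-psh in $(x,\tau)$, and it is bounded. Up to an additive constant, $\log\int_Xe^{-v_s}dV$ is the function $F(s)$ in \eqref{eq:F}. So $F$ is concave by (a), and we conclude as in Section \ref{sec:moment}.

(ii) By (i), the last three inequalities in \eqref{eq:chain} hold, and they show that $u\in\cE^p$. The first inequality in \eqref{eq:chain} and the rest of the proof in Section \ref{sec:main} then follow from (b).
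\end{proof}

\begin{rem}
The factor $p$ in (i) is optimal up to a factor $e$. On $\mathbb{P}^1$ with the Fubini--Study volume form, take $u=2\log\frac{|z|^2}{1+|z|^2}-2p$ and $\gamma<1/2$. Under $\mu_{\gamma u}$, the function $-u-2p$ is exponentially distributed with mean $(1/2-\gamma)^{-1}$. As $\gamma\to1/2$, the ratio of the two norms in (i) tends to $\Gamma(p+1)^{1/p}\ge p/e$.
\end{rem}

\section{Application to effective openness}\label{sec:open}

We keep the setting of Section \ref{sec:singular} and write $Z_u(t):=\int_Xe^{-tu}dV$.

\begin{cor}
Let $u\in\PSH(X,\omega)$ with $u\le0$, and let $0\le\gamma<1-\delta<1$. If $Z_u(\gamma)<\infty$ and $Z_u(1-\delta)=\infty$, then $Z_u(\gamma+\epsilon)<\infty$ whenever
\[
0<\epsilon<\frac{1}{3\int_X(-u)\mu_{\gamma u}+6/\delta}.
\]
\end{cor}

In \cite[Thm 1.4]{be} the corresponding denominator has a constant arbitrarily close to $16$ in place of $3$, and $C(\gamma^{-2}+\delta^{-2})$ in place of $6/\delta$.

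\begin{proof}
Put $u_j:=\max\{u,-j\}$ and $h_j(t):=2/\delta+(\log Z_{u_j})'(t)=\int_X(2/\delta-u_j)\mu_{tu_j}$. For $t\in[0,1-\delta]$, Theorem \ref{thm:singular}(i) applies to $u_j-2/\delta$ with $p=2$. It gives
\[
h_j'(t)=\Var_{\mu_{tu_j}}(u_j)\le3h_j(t)^2,\qquad\text{that is,}\qquad(1/h_j)'\ge-3.
\]
Set $t_1:=\min\{\gamma+\epsilon,1-\delta\}$. On $[\gamma,t_1]$ we get $1/h_j\ge1/h_j(\gamma)-3\epsilon$. By monotone convergence and the assumption on $\epsilon$, the right-hand side has a positive limit as $j\to\infty$. So $h_j$ is uniformly bounded on $[\gamma,t_1]$ for large $j$, and integrating shows that $Z_u(t_1)=\lim_jZ_{u_j}(t_1)<\infty$. Since $Z_u(1-\delta)=\infty$, we must have $t_1=\gamma+\epsilon$.
\end{proof}

\end{document}
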